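\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\csp}{\chi_{sp}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\Ex}{Ex}

\title{On the signed chromatic number of\\ bounded-degree and minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The signed chromatic number of a signed graph is the least order of a simple signed graph to which it maps, after switching, with edges and signs preserved. Its largest value on graphs of maximum degree $\Delta$ was known to lie between $2^{\Delta/2-1}$ and $O(\Delta^2 2^{\Delta})$.

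We prove that this value is $(1+o(1))2^{\Delta/2-1}$. For the sign-preserving and the oriented chromatic numbers, the corresponding value is $(1+o(1))2^{\Delta/2}$. For $K_n$-minor-free graphs, we determine these three parameters up to a polynomial factor in terms of the extremal edge density. In particular, each is $2^{(\alpha+o(1))n\sqrt{\ln n}}$, where $\alpha=0.319\ldots$ is Thomason's constant.
\end{abstract}

\section{Introduction}

Homomorphisms of signed graphs, as developed by Naserasr, Rollov\'a and Sopena~\cite{NRS}, lead to a natural extension of the chromatic number. Bensmail, Das, Nandi, Pierron, Sen and Sopena~\cite{source} studied this parameter on several classes of graphs. For two of them, the $K_n$-minor-free graphs and the graphs of large maximum degree, their lower and upper bounds differ by an exponential factor. We remove both of these exponential gaps.

\subsection{Signed graphs and homomorphisms}

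All graphs are finite and simple, and signs are written additively. Thus a \emph{signed graph} $(G,\sigma)$ carries a value $\sigma(u,v)=\sigma(v,u)\in\F$ on each edge $uv$. To \emph{switch} a vertex is to add $1$ to the values of its edges.

The \emph{sign-preserving chromatic number} $\csp((G,\sigma))$ is the least order of a signed graph to which $(G,\sigma)$ has a vertex-mapping preserving edges and their signs. Equivalently, it is the least number of colors in a proper coloring of $G$ for which $\sigma(u,v)$ is determined by the color of $u$ and the color of $v$. The \emph{signed chromatic number} $\chi_s((G,\sigma))$ is the minimum of $\csp$ over all signed graphs obtained from $(G,\sigma)$ by switching. One extra bit in each color can record whether the vertex was switched, so
\begin{equation}\label{eq:double}
\chi_s\le \csp\le 2\chi_s .
\end{equation}
For a family $\mathcal F$ of graphs, $\chi_s(\mathcal F)$ and $\csp(\mathcal F)$ are the suprema over all signed graphs whose underlying graph is in $\mathcal F$. Our lower bounds come from a known counting argument.

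\begin{proposition}[see~\cite{GG,KSZ}]\label{prop:lower}
If $\mathcal F$ contains arbitrarily large graphs with $|E(G)|\ge d|V(G)|$, then $\csp(\mathcal F)\ge 2^d$ and $\chi_s(\mathcal F)\ge 2^{d-1}$.
\end{proposition}

Indeed, if $N=\csp(\mathcal F)$ is finite, then counting signatures gives $2^{|E(G)|}\le 2^{\binom N2}N^{|V(G)|}$. Now let $|V(G)|\to\infty$ and use~\eqref{eq:double}.

\subsection{Signed graphs vs.\ oriented graphs}

If we require $\sigma(v,u)=\sigma(u,v)+1$ instead, then $\sigma$ describes an orientation of $G$. The definitions of $\csp$ and $\chi_s$ then give the \emph{oriented} and the \emph{pushable chromatic number}, respectively. Our proofs only use that $\sigma(u,v)+\sigma(v,u)$ is the same for all edges. Hence every result below also holds for these two parameters.

\subsection{Our contribution}

\subsubsection*{$K_n$-minor-free graphs}

Write $\mathcal F_n$ for the class of graphs with no $K_n$ minor, and $\rho_n$ for the supremum of $|E(G)|/|V(G)|$ over this class. Thomason~\cite{Thomason} proved that $\rho_n=(\alpha+o(1))n\sqrt{\ln n}$, with $\alpha=0.319\ldots$

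Theorem~1.10 of~\cite{source} places $\chi_s(\mathcal F_n)$ between roughly $2^n/3$ and $2^{O(n^2)}$. Better bounds follow from the work of Gu\'spiel and Gutowski~\cite{GG}. They showed that $\csp\le 8dr^4\binom{8dr^4}{d}2^d$ for graphs having an acyclic $r$-coloring and an orientation with out-degrees at most $d$. (A proper coloring is \emph{acyclic} if any two color classes induce a forest.) With Proposition~\ref{prop:lower}, this places $\log_2\chi_s(\mathcal F_n)$ between $\rho_n-1$ and $O(n\log^{3/2}n)$. We show that the lower estimate is correct up to an additive $O(\log n)$.

\begin{theorem}\label{th:minor}
For all sufficiently large $n$,
\[
2^{\rho_n-1}\le\chi_s(\mathcal F_n)\le\csp(\mathcal F_n)\le n^{12}\,2^{\rho_n}.
\]
In particular, both parameters are $2^{(\alpha+o(1))n\sqrt{\ln n}}$.
\end{theorem}

This follows from the next result (proved in Section~\ref{sec:minor}), which replaces the binomial coefficient of~\cite{GG} by a polynomial.

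\begin{theorem}\label{th:acyclic}
If $G$ has an acyclic $r$-coloring and an orientation with out-degrees at most $d$, where $d\ge1$ is an integer, then $\csp((G,\sigma))\le 12d^3r^2(d+r)^2\,2^d$ for every $\sigma$.
\end{theorem}

\subsubsection*{Graphs with given maximum degree}

Write $\mathcal G_\Delta$ for the class of graphs of maximum degree at most $\Delta$, and $\mathcal G^{\rm c}_\Delta$ for its connected members. Theorem~1.11 of~\cite{source} states that, for $\Delta\ge29$,
\[
2^{\Delta/2-1}\le\chi_s(\mathcal G^{\rm c}_\Delta)\le(\Delta-3)(\Delta-1)2^{\Delta-1}+2 .
\]
The upper bounds on $\csp$ in~\cite{DNS,DJMP} are also of order $\Delta^22^\Delta$. The same gap for the oriented chromatic number goes back to Kostochka, Sopena and Zhu~\cite{KSZ}. There, the best upper bound reported in~\cite{Clow} is $(2\ln2+o(1))\Delta^22^\Delta$, due to Clow and Stacho~\cite{CS}.

Our main result (proved in Section~\ref{sec:degree}) is that the counting bound is asymptotically exact, including its leading constant.

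\begin{theorem}\label{th:degree}
As $\Delta\to\infty$,
\[
\chi_s(\mathcal G_\Delta)=\bigl(1+O(\Delta^{-1/200})\bigr)2^{\Delta/2-1}
\quad\text{and}\quad
\csp(\mathcal G_\Delta)=\bigl(1+O(\Delta^{-1/200})\bigr)2^{\Delta/2}.
\]
The same estimates hold for $\mathcal G^{\rm c}_\Delta$.
\end{theorem}

Apply this to the disjoint union of all signed copies of $K_n$. The positive edges of the target then form a graph of order $(1+o(1))2^{(n-1)/2}$ that contains every $n$-vertex graph as an induced subgraph. This special case is a theorem of Alon~\cite{Alon}, which sharpened the bound $O(2^{n/2})$ of Alstrup, Kaplan, Thorup and Zwick~\cite{AKTZ}. We do not use these results, but we borrow two ideas. As in~\cite{AKTZ}, the name of a vertex will itself store some of its edges. As in~\cite{Alon}, highly symmetric configurations are treated separately.

\section{Definitions, terminology, and preliminary results}\label{sec:prelim}

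We write $[n]=\{1,\dots,n\}$. For a vertex set $X$, let $N(X)$ be the set of vertices with a neighbor in $X$, let $N[X]=X\cup N(X)$, and let $d_X(v)=|N(v)\cap X|$. The \emph{boundary} of $X$ is the set of edges with exactly one end in $X$, and $\partial(X)$ is its size.

\subsection{Storing signs in linear systems}

In our colorings, each vertex $v$ has a \emph{name} $c(v)$ in a linearly ordered finite set $\cN$, and adjacent vertices have distinct names. We identify $\cN$ with the standard basis of $\F^{\cN}$.

\begin{lemma}\label{lem:maps}
For every $d\ge1$, there is a set $\mathcal D_d$ of at most $3d|\cN|$ linear maps $\F^{\cN}\to\F^d$ such that every subspace of dimension at most $d$ is mapped injectively by one of them.
\end{lemma}

\begin{proof}
A uniformly random linear map is injective on a given such subspace with probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$. There are at most $2^{d|\cN|}$ such subspaces, and $2^{d|\cN|}(3/4)^{3d|\cN|}<1$.
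\end{proof}

The next lemma lets each vertex pay one bit per outgoing edge, although the orientation may have cycles and is not recorded in the colors.

\begin{lemma}\label{lem:linear}
Let $G$ be a graph with named vertices, an orientation, and a vertex partition $R\cup T$. Let a positive integer $m_v$ be given for each vertex $v$. Assume the following.
\begin{enumerate}[(i)]
\item For $v\in R$, a vector $a_{v,e}\in\F^{m_v}$ is given for each edge $e$ at $v$. The vectors of the edges leaving $v$ are linearly independent, and $a_{v,e}=0$ if $e$ enters $v$ from a vertex of $R$.
\item Each $v\in T$ has out-degree at most $m_v$, and no out-neighbor of $v$ shares its name with another neighbor of $v$.
\end{enumerate}
Then there are maps $D_v\in\mathcal D_{m_v}$ for $v\in T$ such that, with $a_{v,vu}=D_v(c(u))$ for $v\in T$, the system
\begin{equation}\label{eq:system}
\langle x_u,a_{u,e}\rangle+\langle x_v,a_{v,e}\rangle=b_e\qquad(e=uv\in E(G))
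\end{equation}
in the unknowns $x_v\in\F^{m_v}$ is solvable for every $b\in\F^{E(G)}$.
\end{lemma}

\begin{proof}
The matrix of the system has one row per edge and $m_v$ columns per vertex $v$. We grow a set $X$ from $R$ to $V(G)$, choosing $D_v$ when $v$ is added. We maintain that the rows of the edges with tail in $X$, restricted to the columns of $X$, are independent. For $X=R$ this submatrix is block diagonal, and the property holds by~(i).

Let $v\notin X$. Consider the coefficient vectors $\varphi\in\F^{E(G)}$ supported on edges with tail in $X\cup\{v\}$. Let $\mathcal K$ be the space of those whose row combination vanishes on the columns of $X$. It does not depend on $D_v$. By the property of $X$, an element of $\mathcal K$ is determined by its values on the edges leaving $v$. Hence $\dim\mathcal K\le m_v$.

On the columns of $v$, the combination equals $D_v(\varphi^*)$, where $\varphi^*=\sum_{u\in N(v)}\varphi(vu)c(u)\in\F^{\cN}$. By~(ii), $\varphi^*$ determines $\varphi$ on the edges leaving $v$, so $\varphi\mapsto\varphi^*$ is injective on $\mathcal K$. Choose $D_v$ to be injective on the image. Then $X\cup\{v\}$ has the required property. When $X=V(G)$, the matrix has full row rank.
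\end{proof}

We always take $b_e=\sigma(u,v)$, where $e=uv$ and $c(u)<c(v)$.

\subsection{Probabilistic tools}

We use three standard facts (see~\cite{AS,McD}).
\begin{itemize}
\item \emph{McDiarmid's inequality.} Let $\Phi$ be a function of independent variables that changes by at most $c_i$ when the $i$th variable changes. Then $\Pr(|\Phi-\E\Phi|\ge x)\le2\exp(-2x^2/\sum c_i^2)$.
\item \emph{Chernoff's bound.} Let $\Phi$ be a sum of independent $[0,1]$-valued variables, with $\E\Phi\le\mu$. Then $\Pr(|\Phi-\E\Phi|\ge x)\le2\exp(-x^2/(3\mu))$ for $0\le x\le\mu$.
\item \emph{The Local Lemma.} Consider finitely many events $\cE$, each determined by a nonempty subset $\Gamma_{\cE}$ of a family of independent variables, and let $0<\gamma\le1$. If $\sum_{\cE:\,w\in\Gamma_{\cE}}\Pr(\cE)e^{\gamma|\Gamma_{\cE}|}\le\gamma/2$ for every variable $w$, then some outcome avoids all the events. (This is the general form of the lemma with weights $\Pr(\cE)e^{\gamma|\Gamma_{\cE}|}$.)
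\end{itemize}

We also need a version of the Local Lemma in which variables are fixed one at a time. It rests on Shearer's polynomial~\cite{Shearer}, which Harvey, Srivastava and Vondr\'ak~\cite{HSV} used in this way. We include a proof of the form we need.

Let $V$ be a finite set and $\Lambda\ge2$. For each $w\in V$, let $\Gamma_w\subseteq V$ be a set of size at most $\Lambda$ containing $w$. For $p\in\mathbb R_{\ge0}^V$ and $X\subseteq V$, put $\Xi_p(X)=\sum_I\prod_{w\in I}(-p_w)$. Here the sum is over all $I\subseteq V$ such that the sets $\Gamma_w$, $w\in I$, are pairwise disjoint subsets of $X$. Call $p$ \emph{safe} if $\Xi_p(X)>0$ for all $X\subseteq V$.

\begin{lemma}\label{lem:safe}
\begin{enumerate}[(i)]
\item If $\sum_{w:\,s\in\Gamma_w}p_w\le1/(e\Lambda)$ for all $s\in V$, then $p$ is safe.
\item Let $p$ be safe and $s\in V$. There are weights $\omega_w\ge1$, indexed by the $w$ with $s\in\Gamma_w$, with the following property. A vector $p'\ge0$ that agrees with $p$ at all other indices is safe if and only if $\sum_{w:\,s\in\Gamma_w}\omega_wp'_w<1$. In particular, all entries of a safe vector are less than $1$.
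\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Xi=\Xi_p$. For $x\notin X$ and $\Xi(X)\neq0$,
\begin{equation}\label{eq:rec}
\frac{\Xi(X\cup\{x\})}{\Xi(X)}=1-\sum_{w:\,x\in\Gamma_w\subseteq X\cup\{x\}}p_w\,\frac{\Xi(X\setminus\Gamma_w)}{\Xi(X)} .
\end{equation}

(i) We have $\Xi(\emptyset)=1$. By induction on $|X|$, the left side of~\eqref{eq:rec} is at least $1-1/\Lambda$, since each ratio on the right is at most $(1-1/\Lambda)^{-(\Lambda-1)}\le e$.

(ii) We claim that, for all $X\subseteq X'\subseteq V$ and $\Gamma\subseteq V$,
\[
1\le\frac{\Xi(X\setminus\Gamma)}{\Xi(X)}\le\frac{\Xi(X'\setminus\Gamma)}{\Xi(X')} .
\]
Use induction on $|X'|$. By removing the elements of $\Gamma$ one at a time, we may assume that $\Gamma=\{x\}\subseteq X'$. By~\eqref{eq:rec}, both ratios are at least $1$, which settles the case $x\notin X$. If $x\in X$, compare~\eqref{eq:rec} for $X\setminus\{x\}$ and for $X'\setminus\{x\}$, term by term, using the induction hypothesis. This proves the claim.

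Put $\omega_w=\Xi(V\setminus\Gamma_w)/\Xi(V\setminus\{s\})\ge1$. For $X\subseteq V\setminus\{s\}$ we have $\Xi_{p'}(X)=\Xi(X)>0$. The claim and~\eqref{eq:rec} give $\Xi_{p'}(X\cup\{s\})/\Xi(X)\ge1-\sum\omega_wp'_w$, with equality when $X=V\setminus\{s\}$.
\end{proof}

\section{Proof of Theorems~\ref{th:minor} and~\ref{th:acyclic}}\label{sec:minor}

The names needed in Lemma~\ref{lem:linear}(ii) form what~\cite{GG} calls an out-coloring (of the reversed orientation). We construct them by a variant of the argument given there.

\begin{proof}[Proof of Theorem~\ref{th:acyclic}]
Fix the orientation and the acyclic coloring, and root every tree of every two-colored forest. Two distinct vertices $u,w$ of the same color \emph{conflict} if they have a common neighbor $v$ such that at least one of them, say $u$, is an out-neighbor of $v$.

If $wv$ is directed towards $v$, charge the conflict to $w$. A vertex receives at most $d^2$ such charges. Otherwise, both $u$ and $w$ are out-neighbors of $v$. In the forest containing the path $uvw$, the vertex $v$ is the parent of at least one of $u,w$, and we charge the conflict to such a child. A vertex has at most $r-1$ parents, so it receives at most $(r-1)d$ charges of this kind.

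Thus every subgraph of the conflict graph has average degree at most $2d(d+r-1)$, and the conflict graph has a proper coloring with $2d(d+r)$ colors. Name each vertex by its colors in the two colorings, so that $|\cN|=2dr(d+r)$. Lemma~\ref{lem:linear} applies with $R=\emptyset$ and all $m_v=d$. Color $v$ with $(c(v),D_v,x_v)$. This coloring is proper, determines all signs by~\eqref{eq:system}, and uses at most $3d|\cN|^22^d$ colors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:minor}]
The class $\mathcal F_n$ is closed under disjoint unions, so Proposition~\ref{prop:lower} gives the lower bound. Let $G\in\mathcal F_n$. Every subgraph $H$ of $G$ has $|E(H)|\le\rho_n|V(H)|$. By Hakimi's theorem~\cite{Hakimi}, $G$ therefore has an orientation with out-degrees at most $\lceil\rho_n\rceil$. It also has an acyclic coloring with $5\binom{n-1}{2}$ colors~\cite{vdH}. Theorem~\ref{th:acyclic} gives $\csp(\mathcal F_n)=O(n^{11}\log^{3/2}n)\cdot2^{\rho_n}$.
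\end{proof}

\section{Proof of Theorem~\ref{th:degree}}\label{sec:degree}

The lower bounds follow from Proposition~\ref{prop:lower}, applied to large connected $\Delta$-regular graphs. By~\eqref{eq:double}, it remains to bound $\chi_s$ from above. Every graph in $\mathcal G_\Delta$ is a subgraph of a $\Delta$-regular graph, so we fix a $\Delta$-regular signed graph $(G,\sigma)$ with vertex set $V$. Throughout, $\Delta$ is sufficiently large, and all implied constants are absolute.

Lemma~\ref{lem:linear}, with names from a proper coloring of $G^2$, already gives the bound $O(\Delta^52^{\Delta/2})$. The polynomial factor is the cost of storing $c(v)$ and $D_v$, which account for no signs. We will let only two kinds of vertices pay such a cost: those in a sparse set $S$, and those that nearly duplicate another vertex. For every other vertex, the name will account for the signs of some edges to $S$, and the vectors $a_{v,e}$ will be read from a fixed table. Finally, we distribute the remaining edges so that only $o(1)$ bits per vertex are wasted.

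\subsection{Parameters and special vertices}

Put
\[
k=\lceil\Delta^{1/200}\rceil,\qquad t=k^3,\qquad q=k^4,\qquad W=k^{10}.
\]
Choose integers $J\in[\Delta k^{-16},3\Delta k^{-16}]$ and $m$ such that, with $Y=[J]\times\F^q$,
\begin{equation}\label{eq:delta}
\delta:=m+\log_2(2|Y|)-\Delta/2\in[1/k,\,2/k].
\end{equation}
This is possible because $\log_2J$ sweeps an interval of length more than $3/2$ in steps smaller than $1/k$. Put $\varepsilon=J(k+4k^4)/\Delta$, so that $4k^{-12}\le\varepsilon\le15k^{-12}$.

Fix $c_0:V\to[\Delta^4+1]$ taking distinct values on any two vertices at distance at most $4$. Fix vectors $\eta_c\in\F^q$, for $c\in[\Delta^4+1]$, any $4k$ of which are linearly independent. They can be chosen greedily, since $(\Delta^4+2)^{4k}<2^q$. The set $\cN$ of names is the disjoint union of $Y$ and $[\Delta^4+1]$.

For distinct vertices $u,v$ and $\beta\in\F$, let
\[
\Ex_\beta(u,v)=\{w\in N(u): w\notin N(v)\text{ or }\sigma(u,w)\ne\sigma(v,w)+\beta\}.
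\]
Call $u,v$ \emph{near-twins} if $|\Ex_\beta(u,v)|\le\Delta/200$ for some $\beta$. This relation is symmetric, since $G$ is regular.

The proof of the next lemma applies the Local Lemma to all connected sets, as in Bilu and Linial~\cite{BL}. It counts these sets through short descriptions, in the manner of Sapozhenko~\cite{Sap}.

\begin{lemma}\label{lem:S}
There are pairwise disjoint sets $A_1,\dots,A_J,B_1,\dots,B_J\subseteq V$, with union $S$, such that:
\begin{enumerate}[(i)]
\item $k/2\le d_{A_j}(v)\le2k$ and $2k^4\le d_{B_j}(v)\le6k^4$ for all $v$ and $j$, and hence $\varepsilon\Delta/2\le d_S(v)\le2\varepsilon\Delta$;
\item $|\Ex_\beta(u,v)\cap A_j|\ge k/400$ for all $j$, all $\beta$, and all distinct $u,v$ at distance at most $2$ that are not near-twins;
\item $\partial(X)\le k^{25}(|X|+\partial_S(X))$ for all $X\subseteq V$, where $\partial_S(X)$ counts the boundary edges of $X$ having an end in $S$.
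\end{enumerate}
\end{lemma}

\begin{proof}
Place the vertices independently, putting a vertex in each $A_j$ with probability $k/\Delta$, in each $B_j$ with probability $4k^4/\Delta$, and in none of these sets otherwise. Each requirement in~(i) and~(ii) involves at most $\Delta$ vertices and fails with probability $e^{-\Omega(k)}$. Each vertex is involved in $\Delta^{O(1)}$ of them.

Both sides of~(iii) are additive over the components of $G[X]$, so we consider only nonempty connected sets $X$. Let $\cx(X)$ be the minimum of $|C|+|C'|$ over all $C\subseteq X$, where $C'=N(C)\mathbin{\triangle}X$. Let $b(w)\le\Delta$ be the number of boundary edges of $X$ at $w$, and let $\Sigma=\sum_{s\in S}b(s)\le2\partial_S(X)$. Since $\sum_wb(w)=2\partial(X)$ and $1-e^{-x}\ge x/2$ on $[0,1]$, we have $\E e^{-\Sigma/\Delta}\le e^{-\varepsilon\partial(X)/\Delta}$. By Markov's inequality, the event
\begin{equation}\label{eq:cutevent}
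\Sigma<\varepsilon\,\partial(X)-20\Delta\ln\Delta\cdot\cx(X)
\end{equation}
has probability at most $\Delta^{-20\cx(X)}$. It depends only on the vertices of $N[X]$. As $X\subseteq N(C)\cup C'$, there are at most $2\Delta^2\cx(X)$ of these.

We now count the connected sets $X$ with $\cx(X)=i$ and $w\in N[X]$, for a given $w$. An optimal pair $(C,C')$ determines $X$. Every vertex of $C\cup C'\cup\{w\}$ is within distance $1$ of $X$, and every vertex of $X$ is within distance $1$ of this set. Hence this set is connected in $G^3$, and it is the vertex set of a walk in $G^3$ that starts at $w$ and has at most $2i$ steps. So there are at most $(\Delta^3+1)^{2i}4^{i+1}\le\Delta^{7i}$ choices of $X$. Since
\[
\sum_{i\ge1}\Delta^{7i}\Delta^{-20i}e^{2i}+\Delta^{O(1)}e^{-\Omega(k)}\le\tfrac12\Delta^{-2},
\]
the Local Lemma with $\gamma=\Delta^{-2}$ gives an outcome that satisfies~(i) and~(ii) and avoids every event~\eqref{eq:cutevent}.

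Fix this outcome and a connected set $X$. Let $C$ contain each vertex of $X\cap S$ independently with probability $p=4\ln\Delta/(\varepsilon\Delta)$. Then $\E|C|\le p|X|$ and $\E|N(C)\setminus X|\le p\,\partial_S(X)$. By~(i), at most $4\partial_S(X)/(\varepsilon\Delta)\le p\,\partial_S(X)$ vertices of $X$ have fewer than $\varepsilon\Delta/4$ neighbors in $X\cap S$. Any other vertex of $X$ lies outside $N(C)$ with probability at most $1/\Delta\le p$. Thus $\cx(X)\le2p(|X|+\partial_S(X))$. As~\eqref{eq:cutevent} does not hold,
\[
\varepsilon\,\partial(X)\le2\partial_S(X)+160\,\varepsilon^{-1}\ln^2\Delta\cdot(|X|+\partial_S(X)).
\]
This implies~(iii), because $\varepsilon^{-2}\le k^{24}$.
\end{proof}

Fix these sets, and fix a linear order on $B=B_1\cup\dots\cup B_J$. Take a maximal collection of disjoint pairs of near-twins in $V\setminus S$. In each pair, call one vertex the \emph{leader} and the other its \emph{follower}. Let $U$ be the set of leaders and $U'$ the set of followers, and put
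\[
T=S\cup U,\qquad R=V\setminus(T\cup U').
\]
No two vertices of $R$ are near-twins. A vertex $w\notin R$ gets the name $c(w)=c_0(w)$. A vertex $v\in R$ will get a name $c(v)=y_v=(j_v,z_v)\in Y$.

\subsection{Names that store signs}

For $v\in R$ and $j\in[J]$, let $L'_j(v)$ be the set of all $z\in\F^q$ such that $\langle z,\eta_{c(s)}\rangle+\sigma(v,s)$ has the same value for all $s\in N(v)\cap A_j$. Denote this value by $\beta_v(j,z)$. Obtain $L_j(v)$ from $L'_j(v)$ by deleting $L'_j(u)$ for every other $u\in R$ within distance $2$ of $v$. The \emph{list} of $v$ is $L(v)=\{(j,z):z\in L_j(v)\}\subseteq Y$. By construction, vertices of $R$ at distance $1$ or $2$ have disjoint lists.

\begin{lemma}\label{lem:lists}
We have $|L_j(v)|\ge(1-1/\Delta)\,2^{q+1-d_{A_j}(v)}$.
\end{lemma}

\begin{proof}
The independence of the vectors $\eta_c$ gives $|L'_j(v)|=2^{q+1-d_{A_j}(v)}$. Let $u\in R\setminus\{v\}$ be within distance $2$ of $v$. We count the $z\in L'_j(u)\cap L'_j(v)$ with prescribed values of $\beta_u(j,z)$ and $\beta_v(j,z)$. Let $\beta$ be the sum of these two values.

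If a vertex of $\Ex_\beta(u,v)\cap A_j$ is adjacent to $v$, then it imposes two contradictory equations on $z$. Otherwise, $u$ imposes at least $k/400$ equations besides those of $v$. All these equations are independent, since they come from at most $4k$ vertices with distinct names. Hence $|L'_j(u)\cap L'_j(v)|\le2^{1-k/400}|L'_j(v)|$. There are at most $\Delta^2$ choices of $u$, and the bound follows.
\end{proof}

Let $\mu_v$ be the distribution on $L(v)$ obtained by choosing $j\in[J]$ uniformly and then $z\in L_j(v)$ uniformly. Then
\begin{equation}\label{eq:atom}
\mu_v(j,z)\le\frac{2^{d_{A_j}(v)}}{(1-1/\Delta)\,2|Y|}\le2^{-q/2}.
\end{equation}

Consider the following random experiment. First choose the names $y_v=(j_v,z_v)$, for $v\in R$, independently according to the $\mu_v$. Then, independently for each $j$ and each $s\in B_j$, choose a function $h_s:Y\to\F$ uniformly subject to
\begin{equation}\label{eq:h}
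h_s(y_v)=\sigma(v,s)+\beta_v(y_v)\qquad\text{for all $v\in N(s)\cap R$ with $j_v=j$.}
\end{equation}
These conditions are consistent, because the neighbors of $s$ in $R$ have disjoint lists. In every outcome, vertices at distance $1$ or $2$ have distinct names.

The edges from $v\in R$ to $A_{j_v}\cup B_{j_v}$ are called \emph{prepaid}. Let $d_0(w)$ be the number of prepaid edges at $w$. For $v\in R$, we have $2k^4\le d_0(v)\le7k^4$ and $\E d_0(v)=d_S(v)/J$.

We next measure how many bits $s$ needs in order to store $h_s$. For $s\in B_j$, $v\in N(s)\cap R$ and $y=(j',z)\in L(v)$, put
\[
\lambda_{sv}(y)=\begin{cases}
1&\text{if }j'\ne j,\\
2&\text{if }j'=j\text{ and }h_s(y)=\sigma(v,s)+\beta_v(y),\\
0&\text{otherwise.}
\end{cases}
\]
The \emph{block} of $v\in R$ consists of $y_v$ and the restrictions to $L(v)$ of the functions $h_s$ with $s\in N(v)\cap B$. By the disjointness of the lists, the blocks are mutually independent. The values $h_s(y)$ lying in no block are uniform and independent of everything else. The probability of a given value of the block of $v$ is proportional to $\mu_v(y_v)\prod_s\lambda_{sv}(y_v)$. Define
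\[
Z_{sv}=\frac{\sum_y\mu_v(y)\prod_{s'\le s}\lambda_{s'v}(y)}{\sum_y\mu_v(y)\prod_{s'<s}\lambda_{s'v}(y)},
\qquad Z_s=\prod_{v\in N(s)\cap R}Z_{sv},
\]
where $y$ ranges over $L(v)$ and $s'$ over $N(v)\cap B$. Given the \emph{past} $(h_{s'})_{s'<s}$, the restriction of $h_s$ to $L(v)$ has density $Z_{sv}$ with respect to the uniform distribution, and $h_s$ has density $Z_s$.

For $v\in R$ and $s\in N(v)\cap S$, put $\ell_{sv}=\E\log_2Z_{sv}$ if $s\in B$, and $\ell_{sv}=0$ otherwise. For $s\in S$, put
\[
\ell_s=\Bigl\lceil\sum_{v\in N(s)\cap R}\ell_{sv}\Bigr\rceil+W .
\]
Part~(iii) below says that the name of $v$, together with one switching bit, is used almost without loss.

\begin{lemma}\label{lem:cost}
\begin{enumerate}[(i)]
\item We have $0\le\ell_{sv}\le2/J$, and hence $\ell_s\le3k^{16}$.
\item For $s\in B$, we have $\Pr(Z_s>2^{\ell_s})\le e^{-k^4/10}$.
\item For $v\in R$, we have $\sum_{s\in N(v)\cap S}\ell_{sv}\le d_S(v)/J-\log_2(2|Y|)+O(1/\Delta)$.
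\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $s\in B_j$ and $Z=Z_{sv}$, and condition on the past. Let $\mu'$ be the conditional distribution of $y_v$, so that $Z=\sum_y\mu'(y)\lambda_{sv}(y)\le2$. Write $\E_0$ for the mean over a uniform function $h_s$. Then $\E_0Z=1$ and
\[
\E_0(Z-1)^2=\sum_z\mu'(j,z)^2\le\Pr(j_v=j\mid\text{past}).
\]
The right side has mean $1/J$. The conditional means of $\ln Z$ and $\ln^2Z$ are $\E_0(Z\ln Z)$ and $\E_0(Z\ln^2Z)$. For $x\ge0$ we have $x-1\le x\ln x\le x(x-1)$ and $x\ln^2x\le(x-1)^2$. Therefore $0\le\E\ln Z\le1/J$ and $\E\ln^2Z\le1/J$.

(ii) Let $\theta=k^{-6}/3$. Since $e^x\le1+x+x^2$ for $x\le1$, we get $\E Z_{sv}^\theta\le\exp(\theta\ell_{sv}\ln2+\theta^2/J)$. For fixed $s$, the variables $Z_{sv}$ depend on different blocks and so are independent. As $\Delta/J\le k^{16}$, Markov's inequality gives
\[
\Pr(Z_s>2^{\ell_s})\le\exp(-\theta W\ln2+\theta^2k^{16})\le e^{-k^4/10}.
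\]

(iii) The sum telescopes to $\E\log_2\sum_y\mu_v(y)\prod_s\lambda_{sv}(y)$. Condition on $y_v$, and put $x=2^{d_0(v)}/(2|Y|)$, so that $x\ge\Delta$. By~\eqref{eq:atom}, the term with $y=y_v$ is at most $x/(1-1/\Delta)$. Every other term has conditional mean $\mu_v(y)$. By Jensen's inequality, the conditional mean of the logarithm is at most
\[
\log_2\Bigl(\frac{x}{1-1/\Delta}+1\Bigr)=d_0(v)-\log_2(2|Y|)+O(1/\Delta).
\]
Now average over $y_v$.
\end{proof}

\subsection{The bad events}

An edge of $G-U'$ is \emph{rigid} if both of its ends are in $R$. It is \emph{flexible} if it is neither rigid nor prepaid. Let $F$ be the set of flexible edges, let $F_w$ be the set of those at $w$, and let $f_w=|F_w|$. For $v\in R$ we have $f_v\ge\varepsilon\Delta/2-7k^4\ge\Delta^{0.9}$.

A \emph{table} consists of a tournament on $Y$ and a vector $a(y,c)\in\F^m$ for each $y\in Y$ and $c\in\cN$. Given a table and the names, orient each rigid edge $uv$ as the tournament orients $y_uy_v$. For $v\in R$, let $d^{\rm out}(v)$ and $d^{\rm in}(v)$ count the rigid edges leaving and entering $v$, and put
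\[
r_v=m-d^{\rm out}(v),\qquad
\xi(v)=\tfrac12\bigl(d^{\rm out}(v)-d^{\rm in}(v)\bigr)-\tfrac12\bigl(d_0(v)-d_S(v)/J\bigr).
\]
Set $\xi=0$ outside $R$. For $v\in R$ and $e=vu$, put $a_{v,e}=a(y_v,c(u))$ if $e$ is flexible or is a rigid edge leaving $v$. Put $a_{v,e}=0$ if $e$ is a rigid edge entering $v$. For $I\subseteq F_v$, define
\[
\rk_v(I)=\dim\operatorname{span}\{a_{v,e}: e\in I\text{, or $e$ is a rigid edge leaving }v\}-d^{\rm out}(v).
\]

We will need to bound the sum of $\xi$ over arbitrary vertex sets using only local events. For this we use a Dirichlet kernel. Let $M$ be the adjacency matrix of $G$ divided by $\Delta$. It is symmetric, with spectrum in $[-1,1]$. Let $\phi$ be the polynomial of degree $t$ with
\[
\phi(\cos\theta)=\frac1{2t+1}\sum_{i=-t}^t\cos(i\theta)=\frac{\sin((t+\frac12)\theta)}{(2t+1)\sin(\theta/2)} .
\]
As $\phi(1)=1$, both $P(x)=x\phi(x)$ and $Q(x)=(1-P(x))/(1-x)$ are polynomials. On $[-1,1]$,
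\begin{equation}\label{eq:poly}
|\phi(x)|\le1,\qquad(1-x)\phi(x)^2\le t^{-2},\qquad|Q(x)|\le2t^2 .
\end{equation}
The second bound uses $1-\cos\theta=2\sin^2(\theta/2)$. The third uses $Q(x)=1+x\frac{1-\phi(x)}{1-x}$ and $0\le1-\cos(i\theta)\le i^2(1-\cos\theta)$.

For $w\in V$, let $\cE_w$ be the event that at least one of the following holds.
\begin{enumerate}[(E1)]
\item $|(P(M)\xi)(w)|>1/(10k)$ or $|(Q(M)\xi)(w)|>k^8\sqrt\Delta$.
\item $w\in R$, and either $r_w<f_w/3$ or some $I\subseteq F_w$ violates
\begin{equation}\label{eq:rank}
\rk_w(I)\ge\min\bigl\{\tfrac34|I|,\ r_w-\tfrac14|F_w\setminus I|\bigr\}.
\end{equation}
\item $w\in S$ and $|d_0(w)-d_R(w)/J|>W$.
\item $w\in B$ and $Z_w>2^{\ell_w}$.
\end{enumerate}
The event $\cE_w$ depends only on the blocks of vertices within distance $t+2$ of $w$. Let $\Gamma_w$ be the ball of radius $t+3$ around $w$. Its size is at most $\Lambda:=\Delta^{t+4}=e^{o(k^4)}$.

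The \emph{picture} at $w$ is the isomorphism type of the signed subgraph induced by the ball of radius $3t$, rooted at $w$. It includes the values of $c_0$, the membership of vertices in $A_j$, $B_j$, $U$ and $U'$, and the order on $B$. Whatever the order of $G$, there are at most $\exp(\Delta^{7t})$ pictures. This allows us to fix small random objects that work at all vertices at once, as in Newman's argument in communication complexity~\cite{Newman}.

\begin{lemma}\label{lem:table}
There is a table for which $\Pr(\cE_w)\le e^{-\Omega(k^4)}$ for every $w\in V$.
\end{lemma}

\begin{proof}
Events (E3) and (E4) do not involve the table. For $w\in S$, the variable $d_0(w)$ is binomial with mean $d_R(w)/J\le k^{16}$. So Chernoff's bound handles (E3), and Lemma~\ref{lem:cost}(ii) handles (E4).

For (E1) and (E2), we first consider an \emph{ideal model}. In it, the names are chosen as before, but the directions of the rigid edges and the vectors read from the table are fresh independent uniform choices.

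Let $g\in\mathbb R^V$. In the ideal model, $\langle g,\xi\rangle$ is a sum of independent terms of mean zero. Each rigid edge $uv$ contributes $\pm\frac12(g(u)-g(v))$, and each $v\in R$ contributes a term in an interval of length at most $3k^4|g(v)|$. The squared lengths of all these ranges sum to at most
\[
\Delta\langle g,g-Mg\rangle+9k^8\|g\|_2^2 .
\]
Let $\mathbf 1_w$ be the indicator vector of $w$, so that $\|M\mathbf 1_w\|_2^2=1/\Delta$. By~\eqref{eq:poly}, the displayed quantity is at most $t^{-2}+9k^8/\Delta\le2k^{-6}$ for $g=P(M)\mathbf 1_w$. It is at most $12\Delta k^{12}$ for $g=Q(M)\mathbf 1_w$. By McDiarmid's inequality, (E1) has probability at most $4e^{-k^4/100}$.

Now let $w\in R$, $f=f_w$ and $r=r_w$. Except with probability $e^{-\Omega(\Delta^{1/3})}$, we have $d^{\rm out}(w)\le d_R(w)/2+\Delta^{2/3}$. This implies $r\ge f/3$, since $m\ge\Delta/2-2k^4$, $d_R(w)+f\le\Delta$ and $f\ge\Delta^{0.9}$. Condition on names and directions with $r\ge f/3$.

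Fix $I\subseteq F_w$, and put $i=|I|$ and $i'=f-i$. Let $\nu$ be the least integer exceeding $\max\{i/4,\ i-r+i'/4\}$. If $I$ violates~\eqref{eq:rank}, then the linear dependencies among the $d^{\rm out}(w)+i$ vectors concerned form a space of dimension at least $\nu$. The space $\F^n$ has at most $4\cdot2^{\nu(n-\nu)}$ subspaces of dimension $\nu$, and a given one consists of dependencies with probability $2^{-\nu m}$. So the violation has probability at most $4\cdot2^{-\nu(\nu+r-i)}$.

If $i\le f/4$, then $\nu\ge(i+1)/4$ and $\nu+r-i\ge f/12$. If $i>f/4$, then $\nu\ge f/16$ and $\nu+r-i\ge(i'+1)/4$. Summing over $I$ gives at most
\[
8\sum_{i\ge0}\Delta^i\,2^{-(i+1)f/64}=e^{-\Omega(f)} .
\]
Thus, in the ideal model, (E1) or (E2) holds with probability $e^{-\Omega(k^4)}$.

Finally, choose the table uniformly at random. Let $\Phi_w$ be the probability, over the names only, that (E1) or (E2) holds at $w$. By~\eqref{eq:atom}, the names in $R\cap\Gamma_w$ are all distinct, except with probability at most $\Lambda^22^{-q/2}$. When they are distinct, the relevant entries of the random table are distributed as in the ideal model. Hence $\E\Phi_w\le e^{-\Omega(k^4)}$.

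For $y\in Y$, group together the vectors $a(y,\cdot)$ and the arcs between $y$ and the earlier elements of $Y$. These groups are independent. Changing the group of $y$ changes $\Phi_w$ by at most $c_y=\sum_{v\in R\cap\Gamma_w}\mu_v(y)$, and $\sum_yc_y^2\le\Lambda^22^{-q/2}$. By McDiarmid's inequality,
\[
\Pr\bigl(\Phi_w>\E\Phi_w+2^{-q/8}\bigr)\le2\exp(-2^{q/4}/\Lambda^2).
\]
As a function of the table, $\Phi_w$ is determined by the picture at $w$. Since $\Lambda^2\Delta^{7t}=2^{o(q)}$, a union bound over the pictures completes the proof.
\end{proof}

Fix such a table from now on.

\subsection{Choosing the names}

We now avoid all bad events while taking each $h_s$ from a short list. Weighting the members of a random list by their likelihood is a standard device in information theory; see, for example,~\cite{Cuff}.

\begin{lemma}\label{lem:outcome}
There are sets $\mathcal H_\ell$ of at most $2^{\ell+W}$ functions $Y\to\F$, for $0\le\ell\le3k^{16}$, and an outcome of the experiment of positive probability, such that no event $\cE_w$ occurs and $h_s\in\mathcal H_{\ell_s}$ for all $s\in B$.
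\end{lemma}

\begin{proof}
Put $\tau=2^{-q}$. Consider a vertex $s\in B$, a past $(h_{s'})_{s'<s}$ of positive probability, and an event $\cE$ that is either the sure event or some $\cE_w$ with $s\in\Gamma_w$. These data define a \emph{test of level $\ell_s$}, namely the function
\[
\psi(h_s)=Z_s\cdot\mathbf 1[Z_s\le2^{\ell_s}]\cdot\Pr(\cE\mid\text{past},h_s),
\]
with value $0$ when $Z_s=0$. It takes values in $[0,2^{\ell_s}]$, and its uniform mean $\E_0\psi$ is at most $1$.

Since the blocks are independent, a test is determined by the picture at $s$, the choice of $\cE$ within it, and the earlier functions $h_{s'}$ in that ball. (The relevant blocks are within distance $2t+5$ of $s$, and their lists are determined within distance $2t+8$.) Hence there are at most $\exp(2^{2q})$ tests.

Let $\mathcal H_\ell$ consist of $2^{\ell+W}$ independent uniform functions, counted with multiplicity in averages. By Chernoff's bound, the average over $\mathcal H_\ell$ of a test of level $\ell$ differs from its uniform mean by more than $\tau$ with probability at most $2\exp(-\tau^22^W/3)$. Since $W=k^{10}$, we can fix the $\mathcal H_\ell$ so that this happens for no test.

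We now fix the functions $h_s$ in order, and then the names $y_v$ one at a time. At any stage, let $n_w$ be the number of $s\in B\cap\Gamma_w$ for which $h_s$ is not yet fixed, and put
\[
p_w=\Pr(\cE_w\mid\text{the choices so far})+3\tau n_w .
\]
We maintain that the choices so far have positive probability and that $p$ is safe. Initially $p_w\le e^{-\Omega(k^4)}$, and each vertex lies in at most $\Lambda$ sets $\Gamma_w$. So $p$ is safe by Lemma~\ref{lem:safe}(i).

Suppose that $h_s$ is next. Its choice changes $p_w$ only when $s\in\Gamma_w$. Take the weights $\omega_w$ from Lemma~\ref{lem:safe}(ii), and let $\omega\ge1$ be their sum. Let $p'(h)$ be the vector that results from choosing $h_s=h$, and put $\Psi(h)=1-\sum_w\omega_wp'_w(h)$. The vector $p$ is safe and each relevant $n_w$ drops by one, so
\[
\E_0(Z_s\Psi)=1-\sum_w\omega_w(p_w-3\tau)>3\tau\omega .
\]
If $Z_s>2^{\ell_s}$, then $\cE_s$ is certain, and $\Psi\le0$ because $\omega_s\ge1$. Thus the function $Z_s\mathbf 1[Z_s\le2^{\ell_s}]\Psi$ also has uniform mean greater than $3\tau\omega$. This function is a linear combination of tests of level $\ell_s$. As $3\tau n_w\le1$, the absolute values of the coefficients sum to at most $1+2\omega\le3\omega$. Its average over $\mathcal H_{\ell_s}$ is therefore positive. So some $h\in\mathcal H_{\ell_s}$ has $Z_s>0$ and $\Psi(h)>0$. Choosing $h_s=h$ preserves both properties.

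Fixing a name $y_v$ changes $p_w$ only when $v\in\Gamma_w$, and leaves the mean of $p_w$ unchanged. By Lemma~\ref{lem:safe}(ii), some value of positive conditional probability keeps $p$ safe. At the end, $p_w$ is the indicator of $\cE_w$ and is less than $1$.
\end{proof}

Fix this outcome from now on.

\subsection{Distributing the flexible edges}

We have defined $r_v$ for $v\in R$. Put
\[
r_s=\lfloor\Delta/2\rfloor-\ell_s-2W\quad(s\in S),\qquad r_u=\lceil0.4\Delta\rceil\quad(u\in U).
\]
Thus $r_w$ is the number of bits that $w\in R\cup T$ has available for flexible edges. Let $\partial_F(X)$ count the flexible boundary edges of $X$.

\begin{lemma}\label{lem:balance}
For every $X\subseteq R\cup T$, we have $\sum_{w\in X}(f_w/2-r_w)\le\partial_F(X)/4$.
\end{lemma}

\begin{proof}
For an edge $sv$ with $s\in S$ and $v\in R$, put $\zeta_{sv}=1/(2J)-\ell_{sv}$. Then $|\zeta_{sv}|\le2/J$. We claim that
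\begin{equation}\label{eq:local}
\frac{f_w}2-r_w+\frac{d_{U'}(w)}2+\frac1{2k}\le
\begin{cases}
\xi(w)+\sum_{s\in N(w)\cap S}\zeta_{sw}&\text{if }w\in R,\\
4W-\sum_{v\in N(w)\cap R}\zeta_{wv}&\text{if }w\in S,\\
0.11\Delta&\text{if }w\in U.
\end{cases}
\end{equation}
For $w\in R$ we have $\Delta=d^{\rm out}(w)+d^{\rm in}(w)+f_w+d_0(w)+d_{U'}(w)$. So the left side equals
\[
\xi(w)+\frac\Delta2-m-\frac{d_S(w)}{2J}+\frac1{2k}.
\]
By~\eqref{eq:delta} and Lemma~\ref{lem:cost}(iii), $\Delta/2-m\le d_S(w)/J-\sum_s\ell_{sw}-1/k+O(1/\Delta)$, which gives the first case. For $w\in S$, use $f_w+d_{U'}(w)=\Delta-d_0(w)$, the bound $d_0(w)\ge d_R(w)/J-W$ from the absence of (E3), and the definition of $\ell_w$. For $w\in U$, use $f_w+d_{U'}(w)=\Delta$.

Let $e'$ be the number of edges between $X$ and $U'$. Sum~\eqref{eq:local} over $X$. The terms $\zeta_{sv}$ cancel except on boundary edges, so
\begin{equation}\label{eq:sum}
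\sum_{w\in X}\Bigl(\frac{f_w}2-r_w\Bigr)\le
\sum_{w\in X}\xi(w)+\frac{2\partial(X)}J+4W|X\cap S|+0.11\Delta|X\cap U|-\frac{|X|}{2k}-\frac{e'}2 .
\end{equation}

We have $\xi=P(M)\xi+g-Mg$ with $g=Q(M)\xi$. The sum of $g-Mg$ over $X$ is $\frac1\Delta\sum(g(w)-g(w'))$, taken over the edges $ww'$ with $w\in X$ and $w'\notin X$. Since (E1) holds nowhere,
\[
\sum_{w\in X}\xi(w)\le\frac{|X|}{10k}+\frac{2k^8}{\sqrt\Delta}\,\partial(X).
\]
Counting the edges at $X\cap S$ gives $\Delta|X\cap S|\le2\varepsilon\Delta|X|+\partial(X)$, and $\varepsilon W\le15k^{-2}$. Hence the first three terms on the right of~\eqref{eq:sum} total at most $|X|/(5k)+3k^8\Delta^{-1/2}\partial(X)$.

A boundary edge with an end in $S$ is prepaid, is flexible, or goes to $U'$. Every vertex has at most $2k^{16}$ prepaid edges, because (E3) holds nowhere. Lemma~\ref{lem:S}(iii) therefore gives $\partial(X)\le3k^{41}(|X|+\partial_F(X)+e')$. As $k^{50}=o(\sqrt\Delta)$, those three terms total at most
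\[
\frac{2|X|+\partial_F(X)+e'}{5k}.
\]

Finally, a leader $u\in X$ and its follower $u'$ have at least $0.99\Delta$ common neighbors $w$. Charge the pair $(u,w)$ to the edge $wu'$ if $w\in X$, and to the edge $uw$ otherwise. Each of the two rules is injective. The first charges edges between $X$ and $U'$, and the second charges such edges or flexible boundary edges. Thus $0.11\Delta|X\cap U|\le(\partial_F(X)+2e')/9$. Substituting the last two bounds into~\eqref{eq:sum} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:orient}
The flexible edges can be oriented so that each $w\in T$ has out-degree at most $r_w$ and, for each $v\in R$, the vectors $a_{v,e}$ of all rigid and flexible edges leaving $v$ are linearly independent.
\end{lemma}

\begin{proof}
Let $v\in R$. Since (E2) does not hold, \eqref{eq:rank} with $I=\emptyset$ shows that the vectors of the rigid edges leaving $v$ are independent. So $\rk_v$ is the rank function of a matroid on $F_v$, represented by the vectors $a_{v,e}$ modulo the span of those rigid vectors. For $w\in T$, use the matroid on $F_w$ with $\rk_w(I)=\min\{|I|,r_w\}$. Then~\eqref{eq:rank} holds for all $w\in R\cup T$ and all $I\subseteq F_w$.

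It suffices to partition $F$ into one independent set for each of these matroids, and to direct the edges in the set of $w$ away from $w$. By the matroid partition theorem~\cite{EF}, such a partition exists if $\sum_w\rk_w(F'\cap F_w)\ge|F'|$ for every $F'\subseteq F$.

Fix $F'$, put $I_w=F'\cap F_w$, and let $X=\{w:\rk_w(I_w)<\frac34|I_w|\}$. By~\eqref{eq:rank} and Lemma~\ref{lem:balance},
\[
\sum_w\rk_w(I_w)\ge\sum_{w\notin X}\tfrac34|I_w|+\sum_{w\in X}\bigl(\tfrac12|I_w|+\tfrac14|F_w\setminus I_w|\bigr)-\tfrac14\partial_F(X).
\]
An edge of $F'$ with zero, one or two ends in $X$ contributes $\frac32$, $1$ or $1$ to the right side, respectively. An edge of $F\setminus F'$ contributes $0$, $0$ or $\frac12$. So the right side is at least $|F'|$.
\end{proof}

\subsection{The coloring}

We first color $G-U'$. Switch every $v\in R$ with $\beta_v(y_v)=1$, and keep writing $\sigma$ for the new signature. By the definition of $\beta_v$ and by~\eqref{eq:h}, every prepaid edge $vs$ now satisfies
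\begin{equation}\label{eq:prepaid}
\sigma(v,s)=\begin{cases}\langle z_v,\eta_{c(s)}\rangle&\text{if }s\in A_{j_v},\\ h_s(y_v)&\text{if }s\in B_{j_v}.\end{cases}
\end{equation}
Apply Lemma~\ref{lem:linear} to the graph of rigid and flexible edges, oriented as above, with $m_v=m$ on $R$ and $m_w=r_w$ on $T$. Its hypotheses hold by Lemma~\ref{lem:orient} and because the neighbors of any vertex have distinct names. We obtain maps $D_w$ and vectors $x_w$ for which~\eqref{eq:system} gives the signs of all these edges.

Give $v\in R$ the color $(y_v,x_v)$. The color of $w\in T$ records $c(w)$, which of the sets $A_j$, $B_j$, $U$ contains $w$, the map $D_w$, the vector $x_w$, and also $h_w$ if $w\in B$. The colors of the ends of an edge of $G-U'$ show whether it is prepaid, rigid or flexible. They then determine its sign, by~\eqref{eq:prepaid} or~\eqref{eq:system}.

It remains to color the followers. Write $\bar v$ for the leader of $v$ if $v\in U'$, and put $\bar v=v$ otherwise. For $v\in U'$, switching a vertex other than $v$ and $\bar v$ does not change the sets $\Ex_\beta(v,\bar v)$, while switching $v$ exchanges them. So we can switch some followers to ensure that $|\Ex_0(v,\bar v)|\le\Delta/200$ for all $v\in U'$. This does not affect $G-U'$.

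Call an edge $vw$ \emph{faithful} if $\bar v\bar w$ is an edge and $\sigma(\bar v,\bar w)=\sigma(v,w)$. An unfaithful edge $vw$ has an end in $U'$, say $v$. If $w\in\Ex_0(v,\bar v)$, assign the edge to $v$. Otherwise, $\bar vw$ is an edge with $\sigma(\bar v,w)=\sigma(v,w)$. This forces $w\in U'$ and $\bar v\in\Ex_0(w,\bar w)$, and we assign the edge to $w$. Distinct followers have distinct leaders, so each follower is assigned at most $\Delta/100$ edges.

For $v\in U'$ we want a function $g_v:\cN\to\{0,1,*\}$ such that $g_v(c(w))=\sigma(v,w)$ when $vw$ is assigned to $v$, and $g_v(c(w))=*$ for all other neighbors $w$ of $v$. Take a random function whose values are independently $0$, $1$, $*$ with probabilities $\frac1{200}$, $\frac1{200}$, $\frac{99}{100}$. It meets these conditions with probability at least
\[
200^{-\Delta/100}\,0.99^\Delta\ge2^{-0.091\Delta}.
\]
There are at most $(3|\cN|)^\Delta\le e^{\Delta^2}$ possible sets of conditions. By a union bound, one family of $\lceil2^{0.095\Delta}\rceil$ functions contains a suitable $g_v$ for every follower $v$.

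Color $v\in U'$ with the triple formed by $c(v)$, $g_v$ and the color of $\bar v$. For an edge meeting $U'$, the colors of its ends show whether it was assigned to one of them, and if so they give its sign. If not, the edge is faithful, and its sign is determined by the colors of $\bar v$ and $\bar w$, where $v,w$ are its ends.

The whole coloring is proper, since adjacent vertices have distinct names. We count its colors, using $|\cN|=2^{O(q)}$, Lemma~\ref{lem:maps} and Lemma~\ref{lem:outcome}.
\begin{itemize}
\item On $R$ there are at most $|Y|2^m=2^{\Delta/2-1+\delta}$ colors, by~\eqref{eq:delta}.
\item On $S$, for each value $\ell$ of $\ell_s$, there are at most $2^{\lfloor\Delta/2\rfloor-\ell-2W}\cdot2^{\ell+W}$ choices of $x_s$ and $h_s$. This gives at most $2^{\Delta/2-W+O(q)}$ colors in all.
\item On $U$ there are at most $2^{0.4\Delta+O(q)}$ colors, and on $U'$ at most $2^{0.495\Delta+O(q)}$.
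\end{itemize}
Since $\delta\le2/k$, $q=k^4$ and $W=k^{10}$, the total is at most $(1+O(1/k))2^{\Delta/2-1}$. This proves Theorem~\ref{th:degree}.\qed

\section{Conclusion}

For both classes considered here, counting signatures predicts the correct growth of the signed chromatic number. The prediction is accurate up to a factor $1+o(1)$ for bounded degree, and up to a polynomial factor when a clique minor is excluded.

Several questions remain. We do not know whether $\chi_s(\mathcal F_n)=O(2^{\rho_n})$. The exponent $1/200$ in Theorem~\ref{th:degree} has not been optimized, and the true size of the error term is unknown. Finally, our bounds are useful only for large parameters. They do not improve the known estimates for planar graphs or for small values of $\Delta$.

\end{document}
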